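\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bo}{\boldsymbol\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[GUE correlations on vertical lines]{GUE correlations for zeros of the real and imaginary parts of the Riemann xi-function on vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume the Riemann Hypothesis. Near height $T$, give the zeros of $\Re\xi$ and $\Im\xi$ on the line $\sigma=\frac12+\omega$ the weights $\frac12\pm(4\omega\log\frac{T}{2\pi})^{-1}$. We prove that, at large separations and for suitable $\omega$, their $n$-level correlations are given by the sine-kernel determinant, including its oscillating terms. This holds for every $n$, with no restriction on Fourier supports. At separations of order one we obtain the arithmetic formula conjectured for the zeros of $\xi$ by Bogomolny--Keating and Conrey--Snaith. Under the Riemann Hypothesis for Dirichlet $L$-functions, one of the $n$ points may be a zero of $\xi$ itself.
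\end{abstract}
\maketitle

\section{Introduction}

Write $s=\sigma+it$ and $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $\omega>0$, the values of $\Re\xi$ and $-\Im\xi$ at $\frac12+\omega+it$ are the values at $\frac12+it$ of
\[
A_\omega(s)=\tfrac12\bigl(\xi(s+\omega)+\xi(s-\omega)\bigr),\qquad
B_\omega(s)=\tfrac i2\bigl(\xi(s+\omega)-\xi(s-\omega)\bigr).
\]
Lagarias \cite{La} and Li \cite{Li} proved that the normalized zeros of either function are asymptotically equally spaced. Suzuki \cite{Su} showed that the deviations from equal spacing are governed by the $M$-function, which is the density of the values of $\zeta'/\zeta$, and that their law becomes Gaussian as $\omega\to0$. But $A_\omega$ tends to $\xi$, whose zeros should follow the Gaussian Unitary Ensemble (GUE) according to the Montgomery--Odlyzko conjecture. Suzuki \cite[\S4.3]{Su} raised the problem of connecting these two laws. The purpose of this paper is to find the GUE correlations in the zeros of $A_\omega$ and $B_\omega$.

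The $n$-level correlation function of GUE is $\det(K(v_j-v_{j'}))$, where $K(v)=\sin(\pi v)/(\pi v)$. For the zeros of $\xi$, it has been confirmed by Montgomery \cite{Mo}, Hejhal \cite{He} and Rudnick--Sarnak \cite{RS} against test functions with Fourier support in $\sum|\alpha_j|<2$. This range misses the oscillating terms of the determinant at large separations, such as the last term in
\begin{equation}\label{pair}
1-K(v)^2=1-\frac1{2\pi^2v^2}+\frac{\cos2\pi v}{2\pi^2v^2}.
\end{equation}
Indeed, the discrete sine process on $\frac12\Z$, which models the Alternative Hypothesis, agrees with GUE throughout that range \cite{LR}, although its term of frequency one is twice as large. Our results include the oscillating terms.

\medskip
Put $e(v)=e^{2\pi iv}$ and $\hat f(\alpha)=\int f(v)e(-\alpha v)\,dv$. Fix a probability density $\psi\in C_c^\infty(0,1)$, and set
\[
\ell=\log\frac T{2\pi},\quad a=\omega\ell,\quad H=T^{9/10},\quad
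\langle F\rangle=\frac1H\int F(t)\,\psi\Bigl(\frac{t-T}H\Bigr)dt .
\]
Fix $n\ge2$, $C\ge2$ and real functions $f_1,\dots,f_n\in C_c^\infty(\R)$. We look at $n$ windows with centers $u_1,\dots,u_n$, measured in mean spacings, such that
\begin{equation}\label{range}
a\ge a_0,\quad a^{3/2}\le U\le\min(a^C,\ell),\quad |u_j|\le CU,\quad |u_j-u_{j'}|\ge U\ \ (j\ne j').
\end{equation}
Here $a_0$ is a large constant. It and all implied constants may depend on $n$, $C$, $\psi$ and the test functions. In particular $a$ may stay fixed as $T\to\infty$, so that $\omega\asymp1/\log T$, the order of magnitude proposed in \cite[\S4.3]{Su}. Define the centered weighted counts
\begin{equation}\label{Delta}
\begin{aligned}
\Delta_j(t)={}&\Bigl(\frac12+\frac1{4a}\Bigr)\sum_{A_\omega(\frac12+i\gamma)=0}f_j\Bigl(\frac{\ell(\gamma-t)}{2\pi}-u_j\Bigr)\\
&+\Bigl(\frac12-\frac1{4a}\Bigr)\sum_{B_\omega(\frac12+i\gamma)=0}f_j\Bigl(\frac{\ell(\gamma-t)}{2\pi}-u_j\Bigr)-\int_\R f_j .
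\end{aligned}
\end{equation}
For GUE, centering the counts removes the diagonal from the determinant.

\begin{theorem}\label{thm1}
Assume the Riemann Hypothesis (RH). Uniformly in the range \eqref{range},
\begin{multline*}
\langle\Delta_1\cdots\Delta_n\rangle=\int_{\R^n}\det\bigl(K(v_j-v_{j'})-\delta_{jj'}\bigr)\prod_jf_j(v_j-u_j)\,dv\\
+O\Bigl(U^{-n}\Bigl(\frac aU+\frac U\ell\Bigr)\Bigr).
\end{multline*}
\end{theorem}

The terms of the determinant have amplitude $\asymp U^{-n}$. The error is thus of smaller order whenever $U\to\infty$, however slowly, and $U=o(\ell)$; one can take $a=U^{1/2}$.

When $U\asymp\ell$ the primes become visible. To describe this we need a version of the $M$-function for several points. Let $X_p$ be independent random variables, uniform on the unit circle, and put
\[
L_p(s,X)=-\log(1-X_pp^{-s}),\qquad L(s,X)=\sum_pL_p(s,X)\quad(\sigma>\tfrac12).
\]
The $M$-function of \cite{Ih} is the density of $L'(\sigma,X)$. For $k\in\Z^n$ and $n$-tuples $x,z,\bo$, let $D_j^\pm=\pm k_j+z_j\frac d{ds}$, $s_{jj'}=1+\omega_j+\omega_{j'}+i(x_j-x_{j'})$, and
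\begin{align*}
\Phi_p&=\sum_j\Bigl((D_j^+L_p)(\tfrac12+\omega_j+ix_j,X)+(D_j^-L_p)(\tfrac12+\omega_j-ix_j,\bar X)\Bigr),\\
\mathcal A&=\prod_p\E\bigl[e^{\Phi_p}\bigr]\exp\Bigl(-\sum_{j,j'}(D_j^+D_{j'}^-L_p)(s_{jj'},1)\Bigr),\\
\mathcal B&=\mathcal A\,\exp\Bigl(\sum_{j\ne j'}(D_j^+D_{j'}^-\log\zeta)(s_{jj'})\Bigr).
\end{align*}
The product converges absolutely near $\bo=0$ (see Lemma \ref{model}), and $\mathcal B$ does not depend on the branch of $\log\zeta$. Put
\[
M_k(x;\bo)=\Bigl(\prod_{j:\,k_j=0}\frac{\partial}{\partial z_j}\Bigr)\mathcal B\,\Big|_{z=0}.
\]
With $\mathcal K=\{k\in\{-1,0,1\}^n:\sum k_j=0\}$, define
\begin{equation}\label{R}
R(v)=\ell^{-n}\sum_{k\in\mathcal K}e(k\cdot v)\,M_k(2\pi v/\ell;0).
\end{equation}
This is the centered form of the $n$-level correlation function, with its lower order terms, that Conrey and Snaith \cite{CS} derived for the zeros of $\xi$ from the ratios conjecture (see the Appendix). For $n=2$ and $x=2\pi(v_1-v_2)/\ell$ it is the formula of Bogomolny and Keating \cite{BK}:
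\begin{multline*}
R(v)=\frac2{\ell^2}\Re\Bigl\{\Bigl(\frac{\zeta'}\zeta\Bigr)'(1+ix)-\sum_p\frac{\log^2p}{(p^{1+ix}-1)^2}\\
+e^{-i\ell x}|\zeta(1+ix)|^2\prod_p\Bigl(1-\frac{(1-p^{-ix})^2}{(p-1)^2}\Bigr)\Bigr\}.
\end{multline*}

\begin{theorem}\label{thm2}
Assume RH. Uniformly in the range \eqref{range},
\[
\langle\Delta_1\cdots\Delta_n\rangle=\int_{\mathcal V}R(v)\prod_jf_j(v_j-u_j)\,dv+O(aU^{-n-1}),
\]
where $\mathcal V=\{v\in\R^n:|v_j-u_j|\le U/4\text{ for all }j\}$.
\end{theorem}

The weighted zeros also have the conjectured correlations with the zeros of $\xi$. This gives an arithmetic reason for the weights in \eqref{Delta}.

\begin{theorem}\label{thm3}
Assume RH for all Dirichlet $L$-functions. Let $g$ be real with $\hat g\in C_c^\infty(-2,2)$, and put
\[
\Delta_1^\xi(t)=\sum_{\xi(\frac12+i\gamma)=0}g\Bigl(\frac{\ell(\gamma-t)}{2\pi}-u_1\Bigr)-\int_\R g ,
\]
counting zeros with multiplicity. Then Theorems \ref{thm1} and \ref{thm2} remain true with $\Delta_1^\xi$ and $g$ in place of $\Delta_1$ and $f_1$.
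\end{theorem}

A proof of RH for all Dirichlet $L$-functions was announced in November 2026; see \cite{AC}. We keep it as an explicit hypothesis.

These theorems fall short of the Montgomery--Odlyzko conjecture in two ways: at most one of the points is a zero of $\xi$, and the windows are many mean spacings apart.

The closest earlier work is the heuristic argument of Bogomolny and Keating \cite{BK}. They built an approximate spectrum from a trace formula truncated near the Heisenberg time, expanded its density in harmonics, and kept the first harmonic. The same expansion underlies Haldane's theory of one-dimensional quantum fluids \cite{Ha}, and we take it from these sources. In their regime neither the averaging over primes nor the omission of higher harmonics is justified. We gain control of both by taking $a$ large. The first harmonic is then too large by a factor $2a$. Since it has opposite signs for $A_\omega$ and $B_\omega$, the weights in \eqref{Delta} correct this.

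Section 2 compares averages over $t$ with the random Euler product and proves a determinant identity. Section 3 contains the proofs of the theorems, and Section 4 some remarks. The Appendix identifies \eqref{R} with the formula of \cite{CS}.

\section{Preliminaries}

We assume RH and \eqref{range} from now on. Note that $a\le\ell^{2/3}$ and $\omega\le a/U\le a^{-1/2}$. A quantity is \emph{negligible} if, for every fixed $A$, it is $O(a^{-A})$ once $a$ is large enough. Since $U\le a^C$, negligible errors are admissible in all three theorems. The letter $q$ denotes a fixed even integer, and $\|\cdot\|_q$ is the $L^q$ norm for $\langle\cdot\rangle$ or for $\E$, according to the variable.

Let $\theta(t)$ be the continuous argument of $\xi(\frac12+\omega+it)$ with $\theta(0)=0$. The Hadamard product gives
\begin{equation}\label{had}
\theta'(t)=\sum_{\xi(\frac12+i\gamma)=0}\frac{\omega}{\omega^2+(t-\gamma)^2}>0 .
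\end{equation}
For $T\le t\le T+H$ put
\[
\varphi(v)=\frac1\pi\theta\Bigl(t+\frac{2\pi v}\ell\Bigr),\qquad
Y(t)=\exp i\Bigl(t\log\frac t{2\pi e}-\frac\pi4+\frac{\pi\omega}2\Bigr).
\]
We always write $x=2\pi v/\ell$. For $v\ll U$ and $s=\frac12+\omega+ix$, Stirling's formula gives
\begin{equation}\label{stir}
\begin{aligned}
e(\varphi(v))&=Y(t)\,e(v)\,e^{2i\Im\log\zeta(s+it)}+O(T^{-1/10}),\\
\varphi'(v)-1&=\frac2\ell\Re\frac{\zeta'}\zeta(s+it)+O(T^{-1/10}).
\end{aligned}
\end{equation}
We shall use the standard inequality
\begin{equation}\label{hoef}
\Bigl\|\sum_p\eta_p\Bigr\|_r\ll\Bigl(r\sum_pc_p^2\Bigr)^{1/2}\qquad(r\ge2),
\end{equation}
valid with an absolute constant for independent centered variables with $|\eta_p|\le c_p$.

Fix $0<\delta\le1/100$, in Theorem \ref{thm3} so small that $\hat g$ is supported in $(-2+4\delta,2-4\delta)$. Extend $X$ multiplicatively to the positive rationals. A polynomial $Q(X)=\sum_rc_rX(r)$ has \emph{height} at most $B$ if every $r=m/h$ in it, in lowest terms, has $mh\le B$. It is \emph{short} if its height is at most $T^\delta$. We regard $Q$ also as a function of $t$, by putting $X_p=p^{-it}$.

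\begin{lemma}\label{mean}
If $Q$ is short, then $\langle|Q|^2\rangle\le2\,\E|Q|^2$. Uniformly for $\lambda\in\Z$,
\[
\langle Y^\lambda Q\rangle=\mathbf 1_{\lambda=0}\,\E Q+O\bigl(T^{-1}(\E|Q|^2)^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We have $\sum|c_r|\le T^\delta(\E|Q|^2)^{1/2}$. Distinct frequencies $\log r$ differ by $\gg T^{-2\delta}$. If $\lambda\ne0$, the phase of $Y^\lambda r^{-it}$ has first derivative $\gg|\lambda|\ell$ in absolute value and $d$th derivative $\ll|\lambda|T^{1-d}$ for $d\ge2$. Repeated integration by parts therefore bounds the average of each non-constant exponential by $O(T^{-2})$.
\end{proof}

If $Q^{q/2}$ is short, the lemma bounds the $L^q$ norm of $Q$ in $t$ by twice its $L^q$ norm in $X$. Now put $y=\exp(\ell/\sqrt a)$ and $y_0=\exp\sqrt\ell$, so that $y_0<\sqrt y$. Let
\[
P(s)=\sum_N\frac{\Lambda(N)X(N)}{N^s\log N},
\]
where $N$ runs over the primes up to $y$ and the proper prime powers up to $y_0$.

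\begin{lemma}\label{selberg}
Let $s=\frac12+\omega+ix$ with $x\ll1$. Then
\[
\log\zeta(s+it)-P(s)\qquad\text{and}\qquad L(s,X)-P(s),
\]
and their $s$-derivatives divided by $\ell$, are negligible in $L^q$. Moreover $\|L'(s,X)\|_q\ll\omega^{-1}$, and $\|(\zeta'/\zeta)^{(d)}(s+it)\|_q\ll\omega^{-d-1}$ for fixed $d\ge0$.
\end{lemma}

\begin{proof}
By Selberg's formula \cite[\S14.21]{Ti}, there is a polynomial $D(s)=\sum_{N\le y}\Lambda_*(N)N^{-s}$, with $0\le\Lambda_*\le\Lambda$ and $\Lambda_*(N)=\Lambda(N)$ for $N\le\sqrt y$, such that
\[
\frac{\zeta'}\zeta(\sigma+it)=-D(\sigma+it)+O\Bigl(y^{(1/2-\sigma)/2}\bigl(|D(\sigma_1+it)|+\ell\bigr)\Bigr)
\]
for $\sigma\ge\sigma_1=\frac12+2/\log y$ and $t\asymp T$. By Lemma \ref{mean} and \eqref{hoef}, the error has $L^q$ norm $\ll\ell y^{(1/2-\sigma)/2}$. Since $y^\omega=e^{\sqrt a}$, we get $\|\zeta'/\zeta\|_q\ll\omega^{-1}$ for $\sigma\ge\frac12+\frac\omega2$. Cauchy's formula then bounds the derivatives. The bound for $L'$ follows from \eqref{hoef}.

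The error at $\sigma=\frac12+\omega$ divided by $\ell$, and its integral over $\sigma\ge\frac12+\omega$, are both $O(\sqrt a\,e^{-\sqrt a/2})$ in $L^q$. What remains in each asserted approximation is a sum over primes $p>\sqrt y$ and proper prime powers exceeding $y_0$. By \eqref{hoef} and Lemma \ref{mean}, the square of its norm is
\[
\ll\sum_{p>\sqrt y}\frac{1+(\log p/\ell)^2}{p^{1+2\omega}}+y_0^{-1/3}\ll e^{-\sqrt a}+y_0^{-1/3},
\]
which is negligible.
\end{proof}

Put $k_*=a^{1/20}$. For $k\in\Z^n$ let $|k|^2=\sum k_j^2$, and let $n_0$ be the number of zero entries. With $s_j=\frac12+\omega_j+ix_j$ and $0<\omega_j\le\omega$, define
\begin{align*}
G_k(t)&=\prod_{k_j\ne0}e(k_j\varphi(v_j))\prod_{k_j=0}(\varphi'(v_j)-1),\\
\bG_k(X)&=\prod_{k_j\ne0}e^{2ik_j\Im L(s_j,X)}\prod_{k_j=0}\frac2\ell\Re L'(s_j,X).
\end{align*}
We use this notation, and the next lemma, also for fewer than $n$ points.

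\begin{lemma}\label{approx}
Suppose that $\omega_j=\omega$, $v_j\ll U$ and $|k_j|\le k_*$ for all $j$. There is a short polynomial $Q_k$, involving only primes $p\le y$, such that
\[
G_k-e(k\cdot v)\,Y^{k_1+\dots+k_n}Q_k\qquad\text{and}\qquad\bG_k-Q_k
\]
are negligible in $L^2$. In particular $\|Q_k\|_2\ll1$.
\end{lemma}

\begin{proof}
Let $\phi=2\Im\sum k_jP(s_j)$. By \eqref{stir}, Lemma \ref{selberg} and H\"older's inequality, it suffices to approximate $e^{i\phi}$ by a polynomial of height $\exp(O(\ell a^{-1/4}))$, with negligible error in both $L^q$ norms. We truncate the exponential separately on blocks of primes, as in \cite{RaS}.

Let $\phi_0$ be the part of $\phi$ coming from $p\le y_0$. For $\nu\ge1$ let $\phi_\nu$ be the part from primes $p>y_0$ with $y^{e^{-\nu}}<p\le y^{e^{1-\nu}}$. Put
\[
d_0=\lceil\ell^{1/4}\rceil,\qquad d_\nu=\nu\lceil a^{1/4}\rceil\ \ (\nu\ge1),\qquad E_\nu=\sum_{d<d_\nu}\frac{(i\phi_\nu)^d}{d!}.
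\]
As each $\phi_\nu$ is real, telescoping gives
\begin{equation}\label{tele}
\Bigl|e^{i\phi}-\prod_\nu E_\nu\Bigr|\le\sum_\nu\Bigl|\frac{\phi_\nu^{d_\nu}}{d_\nu!}\prod_{\nu'<\nu}E_{\nu'}\Bigr| .
\end{equation}
The logarithm of the height of every polynomial here is at most
\[
d_0\sqrt\ell+\sum_{\nu\ge1}d_\nu e^{1-\nu}\log y\ll\ell a^{-1/4}.
\]
So by Lemma \ref{mean} we need only bound the norms in $X$.

Put $V_0=k_*^2\log\ell$ and $V_\nu=k_*^2$ for $\nu\ge1$. By \eqref{hoef},
\[
\|\phi_\nu^{d_\nu}/d_\nu!\|_q\le\bigl(O(V_\nu/d_\nu)\bigr)^{d_\nu/2}\le e^{-d_\nu},
\]
and hence $\|E_\nu\|_q\le1+e^{-d_\nu}$. The blocks are independent, so the right side of \eqref{tele} has norm $O(\exp(-a^{1/4}))$.
\end{proof}

Put $\rho=U/\ell\le1$. For $v\in\mathcal V$ we have $x_j\ll\rho$, and $|x_j-x_{j'}|\asymp\rho$ if $j\ne j'$.

\begin{lemma}\label{model}
Fix $k\in\Z^n$ with $\sum k_j=0$, and let $v\in\mathcal V$. Then
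\begin{equation}\label{exact}
\E\bG_k=\ell^{-n_0}M_k(x;\bo)\prod_j\zeta(1+2\omega_j)^{-k_j^2}.
\end{equation}
For $0\le\omega_j\le\omega$ we have $M_k(x;\bo)\ll\rho^{-|k|^2-n_0}$, and the first derivatives of $M_k$ in $x_j$ and $\omega_j$ are $\ll\rho^{-|k|^2-n_0-1}$.
\end{lemma}

\begin{proof}
Let $x,z,\bo$ be complex and bounded, with $\Re(\omega_j\pm ix_j)>-\frac18$. Then $\Phi_p\ll p^{-3/8}\log p$ and $\E\Phi_p=0$. Expanding to second order gives
\[
\E e^{\Phi_p}=1+\sum_{j,j'}D_j^+D_{j'}^-p^{-s}\Big|_{s=s_{jj'}}+O(p^{-9/8}\log^3p).
\]
Hence $\mathcal A$ is holomorphic and bounded in this region.

For real $x_j$ and positive $\omega_j$, the sum $\Phi=\sum_p\Phi_p$ equals $\sum_j(2ik_j\Im L(s_j,X)+2z_j\Re L'(s_j,X))$. It has all exponential moments, by \eqref{hoef}. Independence gives
\[
\E e^{\Phi}=\mathcal B\prod_j\zeta(1+2\omega_j)^{-k_j^2}\exp\bigl(z_j^2(\log\zeta)''(1+2\omega_j)\bigr).
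\]
Differentiating once in each $z_j$ with $k_j=0$, at $z=0$, proves \eqref{exact}.

Now move $x$ and $\bo$ by complex amounts at most $c\rho$, and let $|z_j|\le c\rho$, where $c>0$ is a small constant. For $j\ne j'$ we have $|\zeta(s_{jj'})|\asymp\rho^{-1}$ and $(\log\zeta)^{(d)}(s_{jj'})\ll\rho^{-d}$ for $d=1,2$. Since $\sum_{j\ne j'}k_jk_{j'}=-|k|^2$, it follows that $\mathcal B\ll\rho^{-|k|^2}$. Cauchy's inequalities give the stated bounds.
\end{proof}

\begin{lemma}\label{large}
Uniformly for $|k_j|\le k_*$ and $v\in\mathcal V$, with $\omega_*=\min\omega_j$,
\[
\E\bG_k\ll(1+|k|)^n(\ell\omega_*)^{-n_0}a^{-|k|^2/60}.
\]
\end{lemma}

\begin{proof}
Let $\eta_p=2\Im\sum k_jL_p(s_j,X)$, and let $\mathcal P$ be the set of primes with $(\rho\omega)^{-1/2}<\log p\le\omega^{-1}$. These primes exceed $\exp(a^{1/4})$, so $|\eta_p|\le1$ on $\mathcal P$. Taylor's formula and orthogonality give
\[
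|\E e^{i\eta_p}|\le1-\tfrac13\E\eta_p^2\le\exp\Bigl(-\frac23\Bigl|\sum_jk_jp^{-s_j}\Bigr|^2\Bigr)\qquad(p\in\mathcal P).
\]
As $\log p\ge1/\rho$ on $\mathcal P$, the prime number theorem gives $\sum_{\mathcal P}p^{-s_{jj'}}\ll1$ for $j\ne j'$. On the other hand
\[
\sum_{\mathcal P}p^{-s_{jj}}\ge\tfrac12e^{-2}\log(U/a)-O(1)\ge\tfrac14e^{-2}\log a-O(1).
\]
Thus $\prod_p|\E e^{i\eta_p}|\ll a^{-|k|^2/60}$, even after at most $n$ primes are omitted.

Expand each of the $n_0$ factors $\frac2\ell\Re L'$ of $\bG_k$ as a sum over primes. If a prime $p$ is chosen from exactly $d\ge1$ factors, its local expectation is
\[
\ll(1+|k|)(\log p/\ell)^dp^{-1-2\omega_*}.
\]
For $d\ge2$ this is the trivial bound. For $d=1$ it follows from $\E L_p'=0$ and $e^{i\eta_p}-1\ll|k|p^{-1/2-\omega_*}$. The sum of this bound over $p$ is $\ll(1+|k|)(\ell\omega_*)^{-d}$, and the primes not chosen contribute $O(a^{-|k|^2/60})$.
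\end{proof}

Write $x_{jj'}=x_j-x_{j'}$. If in $\mathcal B$ we put $\bo=0$, and replace $\mathcal A$ by $1$ and $\zeta(s)$ by $1/(s-1)$, we obtain
\[
\mathcal B^0=\prod_{j<j'}x_{jj'}^{2k_jk_{j'}}\exp\Bigl(\frac{2i(k_jz_{j'}-k_{j'}z_j)}{x_{jj'}}-\frac{2z_jz_{j'}}{x_{jj'}^2}\Bigr).
\]
Define $M_k^0(x)$ from $\mathcal B^0$ as $M_k$ was defined from $\mathcal B$. For $k\in\mathcal K$ it is homogeneous of degree $-n$. The following identity is a limiting form of the random matrix formula in \cite{CS}. We include a direct proof.

\begin{lemma}\label{det}
For distinct real $v_1,\dots,v_n$,
\[
\det\bigl(K(v_j-v_{j'})-\delta_{jj'}\bigr)=(2\pi)^{-n}\sum_{k\in\mathcal K}e(k\cdot v)M_k^0(v).
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\}$ consist of distinct points, and let $F$ be a function on $\Omega$. We use the classical formula
\begin{equation}\label{loew}
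\frac{\det\Bigl(\dfrac{F(\alpha_j)-F(\beta_{j'})}{\alpha_j-\beta_{j'}}\Bigr)}{\prod_{j<j'}(\alpha_j-\alpha_{j'})(\beta_{j'}-\beta_j)}
=\sum_{\substack{S\subset\Omega\\|S|=n}}\frac{\prod_{c\in S}F(c)}{\prod_{c\in S,\,c'\in\Omega\setminus S}(c-c')}.
\end{equation}
To check it, take the matrix with rows
\[
(1,c,\dots,c^{n-1},F(c),cF(c),\dots,c^{n-1}F(c)),\qquad c\in\Omega,
\]
and clear the first $n$ entries of the rows $\alpha_j$ by Lagrange interpolation at the $\beta_{j'}$. This shows that the left side of \eqref{loew} is, up to sign, the determinant of this matrix divided by the Vandermonde determinant of $\Omega$. It is therefore symmetric in the pairs $(c,F(c))$, and is a linear combination of the products $\prod_{c\in S}F(c)$. Cauchy's determinant gives the coefficient for $S=\{\alpha_1,\dots,\alpha_n\}$, and symmetry gives the others.

Take $F(c)=e(c)$, $\alpha_j=v_j+\epsilon_j$ and $\beta_j=v_j-\epsilon_j$, and let $\epsilon_j\to0$. The numerator on the left tends to $(2\pi i)^ne(\sum v_j)\det(K(v_{jj'}))$, and the denominator to $\prod_{j<j'}(-v_{jj'}^2)$. Group the sets $S$ according to $k_j=|S\cap\{\alpha_j,\beta_j\}|-1$, so that $k\in\mathcal K$. If $k_j=0$, then $S$ contains $v_j+w_j$ with $w_j=\pm\epsilon_j$. The summand has a factor $1/(2w_j)$, so the sum over the two signs becomes $\partial/\partial w_j$ at $0$. We may therefore calculate modulo each $w_j^2$.

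After multiplication by $-v_{jj'}^2$, the factors joining two different indices $j,j'$ are
\[
\begin{cases}
\exp(2w_jw_{j'}/v_{jj'}^2)&\text{if }k_j=k_{j'}=0,\\
-\exp(-2k_jw_{j'}/v_{jj'})&\text{if }k_j\ne0=k_{j'},\\
-v_{jj'}^{2k_jk_{j'}}&\text{if }k_jk_{j'}\ne0.
\end{cases}
\]
If $|k|^2=2m$, the product of the signs is $(-1)^m$. Also $\prod_SF=e(\sum v_j)e(k\cdot v)e(\sum w_j)$. Substituting $w_j=-iz_j$ gives
\[
\det(K(v_{jj'}))=(2\pi)^{-n}\sum_{k\in\mathcal K}e(k\cdot v)\prod_{k_j=0}\Bigl(2\pi+\frac\partial{\partial z_j}\Bigr)\mathcal B^0\Big|_{x=v,\ z=0}.
\]
This is the sum, over all subsets of the $n$ points, of the asserted identity for that subset. The lemma follows by induction on $n$.
\end{proof}

\section{Proofs of results}

We begin with two propositions. The first expands $\Delta_j$ in harmonics, and the second finds the corresponding harmonics of the zeros of $\xi$. Put $W_k=1$ for even $k$ and $W_k=-1/(2a)$ for odd $k$, and
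\[
h_{j,0}(v)=f_j(v-u_j),\qquad h_{j,k}(v)=-\frac{W_k}{2\pi ik}f_j'(v-u_j)\quad(k\ne0).
\]

\begin{proposition}\label{harm}
Up to an error negligible in $L^q$,
\[
\Delta_j=\int h_{j,0}(v)(\varphi'(v)-1)\,dv+\sum_{0<|k|\le k_*}\int h_{j,k}(v)\,e(k\varphi(v))\,dv .
\]
Both sides have $L^q$ norm $O(1)$.
\end{proposition}

\begin{proof}
The zeros of $A_\omega$ and $B_\omega$ on the critical line correspond to $\varphi\in\frac12+\Z$ and $\varphi\in\Z$ respectively. By \eqref{had}, $\varphi$ is a smooth change of variable. Poisson summation in this variable gives
\[
\Delta_j+\int f_j=\sum_{k\in\Z}W_k\int f_j(v-u_j)\,e(k\varphi(v))\,\varphi'(v)\,dv .
\]
One integration by parts gives the stated formula, exactly, with $k_*=\infty$. The symmetric partial sums of $\sum_{k\ne0}W_ke(k\varphi)/k$ are uniformly bounded, since this series is a combination of two sawtooth series. So the terms with $0<|k|\le k_*$ and those with $|k|>k_*$ each contribute $O(1)$ for every $t$.

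By Lemma \ref{selberg} and Stirling's formula, $\varphi'-1$ and each of its derivatives have $L^q$ norm $O(1/a)$, for every fixed $q$. The same holds for their suprema over an interval of bounded length, because $\sup|F|\ll\int(|F|+|F'|)$ there. Fix $d$. Outside a set of $t$ of negligible measure for $\langle\cdot\rangle$, we thus have $|\varphi'-1|\le\frac12$ and $|\varphi''|,\dots,|\varphi^{(d+1)}|\le1$ on the support of $h_{j,0}$. For such $t$, integrating by parts $d$ times bounds the terms with $|k|>k_*$ by $O(k_*^{-d})$. As $d$ is arbitrary, the proposition follows.
\end{proof}

For $0<\omega_1\le1/\ell$ put $g_1(v)=g(v-u_1)$ and
\[
h^\xi_0=g_1,\qquad h^\xi_{\pm1}=-\frac{\zeta(1+2\omega_1)}\ell\,e^{\mp\pi i\omega/2}g_1,\qquad h^\xi_k=0\quad(|k|\ge2).
\]

\begin{proposition}\label{true}
Assume the hypotheses of Theorem \ref{thm3}. Let $Q$ be short and involve only primes $p\le y$. Uniformly for $k\in\Z$,
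\[
\langle\Delta_1^\xi\,Y^{-k}Q\rangle=\int h^\xi_k(v)\,e(kv)\,\E[\bG_kQ]\,dv+O\bigl((\ell\omega_1+T^{-1/20})\|Q\|_2\bigr),
\]
where $\bG_k$ is formed with the single point $\frac12+\omega_1+ix$.
\end{proposition}

\begin{proof}
The explicit formula \cite[Theorem 5.12]{IK} and Stirling's formula give
\begin{equation}\label{expl}
\Delta_1^\xi(t)=-\frac2\ell\Re\sum_N\frac{\Lambda(N)}{N^{1/2+it}}\,\hat g_1\Bigl(\frac{\log N}\ell\Bigr)+O(T^{-1/10}),
\end{equation}
where $N\le T^{2-4\delta}$. If $|k|\ge2$, each term of \eqref{expl} times each term of $Y^{-k}Q$ has a phase with derivative $\gg|k|\ell$ in absolute value. Integration by parts settles this case. By conjugation it remains to treat $k=0$ and $k=-1$.

Let $L_{\le y}=\sum_{p\le y}L_p$, and for $\eta\ge0$ put
\begin{align*}
F_0(\eta)&=\frac2\ell\Re L'_{\le y}(\tfrac12+\eta+ix,X),\\
F_{-1}(\eta)&=-\frac{e^{\pi i\omega/2}}\ell\prod_{p\le y}\frac{1-X_pp^{-1/2-\eta-ix}}{(1-\bar X_pp^{-1/2-\eta+ix})(1-p^{-1-2\eta})}.
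\end{align*}
We claim that
\begin{equation}\label{claim}
\langle\Delta_1^\xi\,Y^{-k}Q\rangle=\int g_1(v)\,e(kv)\,\E[F_k(0)Q]\,dv+O(T^{-1/20}\|Q\|_2).
\end{equation}
For $k=0$ this is the contribution of the diagonal terms, and the other terms are bounded as in Lemma \ref{mean}.

For $k=-1$, consider a monomial $r^{it}=\overline{X(r)}$, with $r=m/h$ in lowest terms. The terms $N^{it}$ of \eqref{expl} have no stationary point. The term $N^{-it}$ has one at $t_0=2\pi N/r$. If $|t_0-T|>2H$, its average is $O(T^{-10})$ by integration by parts. Otherwise stationary phase gives
\[
\bigl\langle Y\,(r/N)^{it}\bigr\rangle=\frac{2\pi}H\sqrt{\frac Nr}\;e^{\pi i\omega/2}\,e\Bigl(-\frac{Nh}m\Bigr)\Bigl\{\psi\Bigl(\frac{t_0-T}H\Bigr)+O\Bigl(\frac T{H^2}\Bigr)\Bigr\},
\]
as in the mean value calculations of \cite{CGG}. For these $N$ we have $\hat g_1(\log N/\ell)=\hat g_1(1+\log r/\ell)+O(T^{-1/10})$. Let $\phi(m)$ denote Euler's function. RH for the characters modulo $m$ gives
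\[
\sum_{N\le B}\Lambda(N)\,e(-Nh/m)=\frac{\mu(m)}{\phi(m)}B+O\bigl(\sqrt{mB}\log^2(mB)\bigr).
\]
By partial summation,
\[
\langle\Delta_1^\xi\,Y r^{it}\rangle=-\frac{e^{\pi i\omega/2}}\ell\,\frac{\mu(m)\sqrt r}{\phi(m)}\;\hat g_1\Bigl(1+\frac{\log r}\ell\Bigr)+O(T^{\delta-1/10}).
\]
On the other hand, for $|b|<1$,
\begin{equation}\label{local}
\frac{1-bX_p}{(1-\bar b\bar X_p)(1-|b|^2)}=-\frac{b}{1-|b|^2}X_p+\sum_{d\ge0}\bar b^{\,d}\bar X_p^{\,d}.
\end{equation}
So the coefficient of $X(r)$ in the product defining $F_{-1}(0)$ is $\mu(m)r^{1/2-ix}/\phi(m)$. This proves \eqref{claim} for a monomial, with error $O(T^{\delta-1/10})$. The general case follows from $\sum|c_r|\le T^\delta\|Q\|_2$.

By Mertens' estimates and \eqref{hoef}, $\|\partial F_k/\partial\eta\|_2\ll(\log y)^2/\ell\le\ell$. Replacing $F_k(0)$ by $F_k(\omega_1)$ in \eqref{claim} therefore costs $O(\ell\omega_1\|Q\|_2)$. We can then include the primes $p>y$ without changing the expectation, since they do not occur in $Q$, while $L_p'$ has mean $0$ and \eqref{local} has mean $1$. This gives the stated main term.
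\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Take all $\omega_j=\omega$. Multiply the expansions in Proposition \ref{harm}, and apply Lemmas \ref{approx} and \ref{mean} to each of the at most $a^n$ terms. Up to a negligible error,
\begin{equation}\label{main}
\langle\Delta_1\cdots\Delta_n\rangle=\sum_{\substack{|k_j|\le k_*\\k_1+\dots+k_n=0}}\int_{\mathcal V}\prod_jh_{j,k_j}(v_j)\;e(k\cdot v)\,\E\bG_k\,dv .
\end{equation}
By Lemma \ref{large} there is a constant $k_0$ such that the terms with $|k|>k_0$ contribute $O(U^{-n-1})$. For the remaining finitely many $k$, Lemma \ref{model} gives
\[
\E\bG_k\ll U^{-n_0}(a/U)^{|k|^2}.
\]
Taking the weights $W_{k_j}$ into account, an index with $|k_j|\le1$ contributes a factor $O(1/U)$. An index with $|k_j|\ge2$ contributes $O(a^4/U^4)$, which is $O(a/U^2)$ because $a^3\le U^2$. Hence the terms with $k\notin\mathcal K$ contribute $O(aU^{-n-1})$.

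Let $k\in\mathcal K$. It has an even number of nonzero entries, and $2a\,\zeta(1+2\omega)=\ell\,(1+O(a/U))$. Since $\omega/\rho=a/U$, Lemma \ref{model} gives
\begin{equation}\label{amp}
\prod_jW_{k_j}\cdot\E\bG_k=\ell^{-n}M_k(x;0)+O(aU^{-n-1}).
\end{equation}
Insert this in \eqref{main}, and integrate by parts in each $v_j$ with $k_j\ne0$. By Cauchy's inequalities, as in Lemma \ref{model}, any term in which a derivative falls on $\ell^{-n}M_k(2\pi v/\ell;0)$ is $O(U^{-n-1})$. What is left is
\[
\ell^{-n}\int_{\mathcal V}\prod_jf_j(v_j-u_j)\;e(k\cdot v)\,M_k(2\pi v/\ell;0)\,dv .
\]
Summing over $k\in\mathcal K$ proves the theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm1}}

Let $k\in\mathcal K$ and $\bo=0$. The quotient $\mathcal B/\mathcal B^0$ is obtained from $\mathcal B$ by replacing $\zeta(s)$ with $(s-1)\zeta(s)$. It is therefore holomorphic in $(x,z)$ in a neighborhood of the real values of $x$, including $x=0$. At $x=z=0$ it equals $1$, because $\sum k_j=0$. Hence $\mathcal B=\mathcal B^0(1+O(\rho))$ for $v\in\mathcal V$ and $|z_j|\le c\rho$. Cauchy's inequalities give $M_k(x;0)=M_k^0(x)+O(\rho^{1-n})$. By homogeneity and Lemma \ref{det},
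\begin{equation}\label{RK}
R(v)=\det\bigl(K(v_j-v_{j'})-\delta_{jj'}\bigr)+O(U^{1-n}/\ell)\qquad(v\in\mathcal V).
\end{equation}
Now apply Theorem \ref{thm2}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}}

Since $g(v)\ll a^2/(a^2+4\pi^2v^2)$, formula \eqref{had} gives $\Delta_1^\xi(t)\ll1+\omega\theta'(t+2\pi u_1/\ell)$. Thus $\|\Delta_1^\xi\|_2\ll a$. We may therefore apply Proposition \ref{harm} and Lemma \ref{approx} to $\Delta_2\cdots\Delta_n$ inside $\langle\Delta_1^\xi\Delta_2\cdots\Delta_n\rangle$, with negligible error.

Apply Proposition \ref{true} to each resulting term, with
\[
k=k_1=-(k_2+\dots+k_n),\qquad\omega_1=a^{-n}U^{-n-1}\ell^{-1}.
\]
The errors add up to $O(U^{-n-1})$. Both $\zeta(1+2\omega_1)/\ell$ and $\|L'(s_1,X)\|_2/\ell$ are $\ll(\ell\omega_1)^{-1}$, which is at most a fixed power of $a$. So we can replace the polynomial $Q_{(k_2,\dots,k_n)}$ by $\bG_{(k_2,\dots,k_n)}$ with negligible error. For the same reason, and by the rapid decay of $g$, we can discard the range $|v_1-u_1|>U/4$. We arrive at \eqref{main}, with error $O(U^{-n-1})$, with $h^\xi_{k_1}$ in place of $h_{1,k_1}$, and with $\bo=(\omega_1,\omega,\dots,\omega)$.

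Lemma \ref{large} again removes $|k|>k_0$, for a larger constant $k_0$. In the remaining terms $|k_1|\le1$. When $k_1=\pm1$, the factor $\zeta(1+2\omega_1)$ in $h^\xi_{k_1}$ cancels the one in \eqref{exact}, leaving $-\ell^{-1}(1+O(a/U))$. This is also the value of $W_{\pm1}/\zeta(1+2\omega)$. The rest of the proof of Theorem \ref{thm2} therefore applies, except that no integration by parts in $v_1$ is needed.

The analogue of Theorem \ref{thm1} follows from \eqref{RK}. The determinant is bounded, so the integral can be extended from $\mathcal V$ to $\R^n$ with negligible error. \hfill$\Box$

\section{Concluding remarks}

\subsection{On the Gaussian spacing law}
The following informal calculation shows how Suzuki's law and Theorem \ref{thm1} fit together. Take two points at distance $v$ and the harmonic $(k,-k)$. If we replace $\zeta(s)$ by $1/(s-1)$ and $\mathcal A$ by $1$, then \eqref{exact} becomes $(1+\pi^2v^2/a^2)^{-k^2}$. This is the value at $2\pi k$ of the characteristic function of a Gaussian with variance
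\[
\frac1{2\pi^2}\log\Bigl(1+\frac{\pi^2v^2}{a^2}\Bigr).
\]
At $v=1$ the variance is about $1/(2a^2)$, as in the normalization of \cite{Su}. Many harmonics contribute there, and they add up to a narrow Gaussian peak. When $v$ is much larger than $a$, the terms $k=0,\pm1$ take over, and they give the last two terms of \eqref{pair}. The two laws thus come from one expansion at different distances.

\subsection{On the weights}
With general weights $(1\pm\kappa)/2$, the main term of \eqref{amp} is multiplied by $(2a\kappa)^{|k|^2}$. So Theorem \ref{thm1} requires $2a|\kappa|\sim1$, and Theorem \ref{thm3} fixes the sign of $\kappa$. One can also keep each zero independently, with probability equal to its weight. The windows are disjoint, so the resulting unweighted point process satisfies the same theorems in expectation.

\subsection{On the Montgomery--Odlyzko conjecture}
Let $n=2$, and form $\Delta_1^\xi$ and $\Delta_2^\xi$ with two test functions as in Theorem \ref{thm3}. Up to $O(U^{-3})$, the main term of Theorem \ref{thm2} depends only on the Fourier transforms of the test functions at $0$ and $\pm1$. Choose $f_1,f_2$ to match these values. Theorems \ref{thm2} and \ref{thm3} then show that $\langle\Delta_1^\xi\Delta_2^\xi\rangle$ equals the Bogomolny--Keating prediction plus
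\[
\bigl\langle(\Delta_1^\xi-\Delta_1)(\Delta_2^\xi-\Delta_2)\bigr\rangle+O(aU^{-3}).
\]
For these test functions, the prediction therefore holds to within $o(U^{-2})$ as $a\to\infty$ exactly when this last average is $o(U^{-2})$. We cannot prove that, and our results do not exclude the Alternative Hypothesis.

\appendix
\section{The formula of Conrey and Snaith}

We explain why \eqref{R} is the formula of \cite{CS}. This identification is not used in the proofs.

For disjoint index sets $I$ and $J$, the ratios conjecture \cite{CFZ} predicts the mean near height $T$ of
\[
\prod_{j\in I}\frac{\zeta(\frac12+it+\alpha_j)}{\zeta(\frac12+it+\beta_j)}\prod_{j\in J}\frac{\zeta(\frac12-it+\alpha_j)}{\zeta(\frac12-it+\beta_j)} .
\]
The prediction is a sum over $I'\subset I$ and $J'\subset J$ with $|I'|=|J'|$. To form a term, replace $\zeta(s+it)$ by $e^{L(s,X)}$ and $\zeta(s-it)$ by $e^{L(s,\bar X)}$. In each numerator with $j\in I'\cup J'$, change $\alpha_j$ to $-\alpha_j$, interchange $X$ and $\bar X$, and multiply by $e^{-\ell\alpha_j}$. Then take the expectation, continued analytically by extracting zeta factors as in the definition of $\mathcal A$. The correlation function of \cite{CS} at distinct points, in units of the mean spacing, comes from applying the derivatives of this prediction to
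\[
\prod_{j=1}^n\Bigl(1+\frac1\ell\frac{\zeta'}\zeta(\tfrac12+it+ix_j)+\frac1\ell\frac{\zeta'}\zeta(\tfrac12-it-ix_j)\Bigr).
\]
Centering deletes the summands $1$.

An index outside $I'\cup J'$ contributes $L'(\frac12+ix_j,X)/\ell$ or $L'(\frac12-ix_j,\bar X)/\ell$. The sum of the two is produced by $\ell^{-1}\partial/\partial z_j$ with $k_j=0$. For $j\in I'$ the expectation contains the factor $1/\zeta(1-\alpha_j+\beta_j)$. This vanishes at $\alpha_j=\beta_j=ix_j$, so the derivative in $\alpha_j$ must fall on it, and gives $-1$. What remains is the contribution of $k_j=-1$ to $\mathcal B$, so the index carries the factor $-e(-v_j)/\ell$. In the same way $j\in J'$ gives $k_j=1$ and the factor $-e(v_j)/\ell$. The condition $|I'|=|J'|$ says that $k\in\mathcal K$, and it makes the signs cancel. The result is \eqref{R}.

\end{document}
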